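# The spiral tower of a Malcev theory via Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balderrama and Pstrągowski proved that passage to ∞-categories of models preserves the Postnikov tower of a Malcev theory, together with all of its structure. We give a short proof. Its main step is that a full and conservative homomorphism of Malcev theories reflects connectivity of maps of models. This follows from a form of Nakayama's lemma and a single estimate for Čech nerves. The argument applies to every modifier that preserves coproducts, elementary or not.

**Contents.** 1. Introduction. 2. Connectivity of models. 3. Full homomorphisms. 4. The spiral system of a Malcev theory.

## 1. Introduction

A connective module over a connective ring spectrum can be assembled from its base changes to the Postnikov truncations of the ring, one square-zero extension at a time. In [BP2], Balderrama and Pstrągowski establish the same picture for any Malcev theory $\mathcal P$. They show that the *spiral tower*
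$$\mathrm{Model}_{\mathcal P}\to\cdots\to\mathrm{Model}_{\mathrm h_{n+1}\mathcal P}\to\mathrm{Model}_{\mathrm h_n\mathcal P}\to\cdots\to\mathrm{Model}_{\mathrm h\mathcal P}$$
converges and inherits all the structure of the Postnikov tower of $\mathcal P$. The goal of this paper is a simpler proof of the precise form of their theorem.

The idea is that every theory occurring in this structure maps to $\mathrm h\mathcal P$ by a full functor which detects equivalences. For rings, these are the hypotheses of Nakayama's lemma. A theory contains free objects of arbitrary size, so the lemma holds for all of its models, without any finiteness condition.

### 1.1. The spiral system

The mapping spaces of a Malcev theory are *supersimple*: each path component admits an $H$-space structure [BP1, §1.2]. A *modifier* is an endofunctor $F$ of supersimple spaces which preserves small products. Applying $F$ to the mapping spaces of $\mathcal P$ gives a Malcev theory $\mathcal P_F$. For example, $\mathcal P_{\tau_{<n}}=\mathrm h_n\mathcal P$.

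**Definition 1.1.1.** A modifier $F$ is *componentwise* if $\coprod_{C\in\pi_0A}F(C)\to F(A)$ is an equivalence for every supersimple space $A$.

**Theorem 1.1.2** (§4.2). Let $\mathcal P$ be a Malcev theory.

1. On componentwise modifiers, the functor $F\mapsto\mathrm{Model}_{\mathcal P_F}$ preserves levelwise pullbacks along levelwise effective epimorphisms.
2. The functor $\mathrm{Model}_{\mathcal P}\to\lim_n\mathrm{Model}_{\mathrm h_n\mathcal P}$ is an equivalence.

The *elementary* modifiers of [BP2] are generated under levelwise geometric realizations by the functors $\mathrm{map}(S,-)$, where $S$ is built from $S^1$ by finite products, wedges and smash products. Each such $S$ is connected, and realizations commute with coproducts. Hence elementary modifiers are componentwise.

Restricted to them, Theorem 1.1.2 says that $F\mapsto\mathrm{Model}_{\mathcal P_F}$ is a *convergent spiral system*. This is the main theorem of [BP2], stated there as Theorems 1.4.3 and 5.3.1. In §4.3 we also deduce the version for Postnikov squares, [BP2, Theorem 1.1.6].

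### 1.2. A Whitehead theorem

A homomorphism $f$ *reflects connectivity* if a map of models is $n$-connective whenever its image under $f_!$ is. The main step is the following criterion.

**Theorem 1.2.1** (§3.1). A full homomorphism of Malcev theories reflects connectivity if and only if it is conservative.

This implies the homology Whitehead theorem [BP2, Theorem 1.4.4], which is the hardest part of the original proof. There it is obtained by induction up the Postnikov tower, followed by an induction over special cell structures on the spaces $S$. The second induction uses James's retraction theorem and an analysis of free group actions on quotients of modifiers [BP2, §§5.1–5.2].

None of this is needed here. Theorem 1.2.1 follows from a short lemma on Čech nerves, which also replaces the connectivity arguments of [BP2, §4.3]. We also need neither the study of limits of modifications nor the fact that Postnikov modifiers are elementary [BP2, §§2.3, 3.3].

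**Remark 1.2.2** (Previous work). The passage from Theorem 1.2.1 to Theorem 1.1.2(1) is a clutching theorem. Its outline, full faithfulness followed by an alternating induction on connectivity, is taken from [BP2, Theorems 4.1.5 and 4.4.4]. Those results extend the patching theorems of Milnor [Mi, §2] and Lurie [SAG, Theorem 16.2.0.2].

The statements in Proposition 2.2.2 are due to Balderrama and Pstrągowski; see [BP1, Proposition 6.2.1] and [BP2, Lemma 4.1.4, Proposition 4.3.8]. Induction along a Čech nerve is a standard device. What makes it effective here is that it is applied to functors of *factorizations* of a map. Additive relatives of Theorem 1.2.1 include Bass's Nakayama lemma for $T$-nilpotent ideals [Ba] and the conservativity theorems for weight-exact functors of [Bo, §3.2].

No result of [BP2] is used in the proofs. From [BP1] we use only the description of supersimple spaces and Recollection 2.1.2.

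## 2. Connectivity of models

In this section we list the facts taken as known and prove the estimate on which the rest of the paper depends.

### 2.1. Spaces and models

**Recollection 2.1.1.** For $n\ge-1$, a map of spaces is *$n$-connective* if its fibres are $(n-1)$-connected. Every map is $(-1)$-connective. The $0$-connective maps are the effective epimorphisms, which we call *surjections*. A map that is $n$-connective for all $n$ is an equivalence. We use four standard facts.

- **(C1)** The $n$-connective maps are closed under composition, base change and colimits of arrows. Connectivity can be tested after base change along a surjection. The limit of a tower of $n$-connective maps is $n$-connective over each stage.
- **(C2)** If $vu$ is $n$-connective and $v$ is $(n+1)$-connective, then $u$ is $n$-connective. If $vu$ is $(n+1)$-connective and $u$ is $n$-connective, then $v$ is $(n+1)$-connective.
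- **(C3)** A surjection is $(n+1)$-connective if and only if its diagonal is $n$-connective.
- **(C4)** If a map of simplicial spaces is an equivalence in degree $0$ and $n$-connective in every degree, then its realization is $(n+1)$-connective.

The first three are elementary; compare [HTT, §6.5.1]. The fourth follows from the skeletal filtration [ERW, Lemma 2.4].

**Recollection 2.1.2** ([BP1, §1.2, Proposition 4.1.7, Corollary 4.1.8]). A *theory* is an ∞-category $\mathcal P$ with small coproducts, generated by a small set of objects under coproducts and retracts. It is *Malcev* if each object admits, in $\mathcal P^{\mathrm{op}}$, a ternary operation $t$ with homotopies $t(a,b,b)\simeq a\simeq t(b,b,a)$. A *model* is a presheaf of spaces taking coproducts to products, and $\nu$ denotes the Yoneda embedding. A *homomorphism* is a coproduct-preserving functor. For Malcev theories the following hold.

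- **(M1)** Limits and geometric realizations of models exist and are computed levelwise. Every model is a geometric realization of representables. In particular, it receives a surjection from a representable.
- **(M2)** If $A_\bullet\to C_\bullet\leftarrow B_\bullet$ are simplicial models and each $A_k\to C_k$ is surjective, then $|A_\bullet\times_{C_\bullet}B_\bullet|\simeq|A_\bullet|\times_{|C_\bullet|}|B_\bullet|$.
- **(M3)** Restriction $f^*$ along a homomorphism $f$ has a left adjoint $f_!$, and $f_!\nu\simeq\nu f$.

Connectivity of maps of models is defined levelwise, so (C1)–(C4) apply to it. Restriction $f^*$ preserves limits, realizations and connectivity. It detects connectivity when $f$ is essentially surjective.

### 2.2. The Čech estimate

**Lemma 2.2.1.** Let $\mathcal P$ and $\mathcal Q$ be Malcev theories, and let $X\to Y$ be an $n$-connective map of $\mathcal P$-models. Let $\Phi$ be a functor from the ∞-category of factorizations $X\to V\to Y$ to $\mathrm{Model}_{\mathcal Q}$ which preserves geometric realizations.

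1. The map $\Phi(X)\to\Phi(Y)$ is $n$-connective.
2. If $\Phi(X)\to\Phi(V)$ is surjective for every $V$, then $\Phi(X)\to\Phi(Y)$ is $(n+1)$-connective.

*Proof.* Put $m=0$ in case (1) and $m=1$ in case (2). We show by induction on $j\ge-1$ that if $X\to V$ is $j$-connective, then $\Phi(X)\to\Phi(V)$ is $(j+m)$-connective. For $j=-1$ this is vacuous in case (1) and is the hypothesis in case (2).

Let $j\ge0$. Then $V$ is the realization of the Čech nerve $V_\bullet$ of $X\to V$, and the diagonals $X\to V_k$ make $V_\bullet$ a simplicial object in factorizations. Each diagonal is a section of a $j$-connective projection, so it is $(j-1)$-connective by (C2). By induction, $\Phi(X)\to\Phi(V_k)$ is $(j+m-1)$-connective. It is an equivalence for $k=0$. Now apply (C4). ∎

**Proposition 2.2.2.** Let $f\colon\mathcal P\to\mathcal Q$ be a homomorphism of Malcev theories. Write $T=f^*f_!$, with unit $\eta\colon\mathrm{id}\to T$.

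1. The functors $f_!$ and $T$ preserve $n$-connective maps.
2. If $f$ is $n$-connective on mapping spaces, then each $\eta\colon X\to TX$ is $n$-connective. In particular, $\eta$ is surjective when $f$ is full.
3. If $f$ is full and $X\to Y$ is $n$-connective, then $X\to Y\times_{TY}TX$ is $n$-connective.

*Proof.* Both $f_!$ and $T$ preserve realizations, so (1) follows from Lemma 2.2.1(1).

For (2), the unit of a representable is the action of $f$ on mapping spaces. The general case follows by taking realizations.

For (3), put $\Phi(V)=V\times_{TV}TX$. This preserves realizations by (2) and (M2), and $\Phi(X)=X$. Apply Lemma 2.2.1(1). ∎

## 3. Full homomorphisms

We now prove Theorem 1.2.1 and the clutching theorem.

### 3.1. Nakayama's lemma and the Whitehead theorem

In this subsection $f\colon\mathcal P\to\mathcal Q$ is a full homomorphism of Malcev theories, and $T$ and $\eta$ are as above.

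**Lemma 3.1.1** (Nakayama). Suppose that $f$ is conservative. Let $y,y'\colon\nu p\to Y$ satisfy $\eta y\simeq\eta y'$. If $y$ is surjective, then so is $y'$.

*Proof.* Apply Proposition 2.2.2(3) to $y$ and evaluate at $p$. This gives a surjection
$$\mathrm{map}_{\mathcal P}(p,p)\to Y(p)\times_{TY(p)}\mathrm{map}_{\mathcal Q}(fp,fp).$$
The homotopy $\eta y'\simeq\eta y$ makes $(y',\mathrm{id}_{fp})$ a point of the target. Hence there is $u\colon p\to p$ with $y\circ\nu u\simeq y'$ and $fu\simeq\mathrm{id}$. Since $f$ is conservative, $u$ is an equivalence. ∎

*Proof of Theorem 1.2.1.* If $f$ reflects connectivity, then $f_!$ is conservative, and hence so is $f$.

Suppose that $f$ is conservative. It suffices to show, by induction on $n\ge0$, that a map $x\colon X\to Y$ is $n$-connective whenever $Tx$ is.

Let $n=0$, and choose a surjection $y\colon\nu p\to Y$. The composite $X\to TX\to TY$ is surjective, so there is $a\colon\nu p\to X$ with $\eta xa\simeq\eta y$. By Lemma 3.1.1, $xa$ is surjective. Therefore $x$ is surjective.

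Now assume the claim for $n$, and let $Tx$ be $(n+1)$-connective. By induction $x$ is $n$-connective, and in particular surjective. For a factorization $X\to V\to Y$, put
$$A=V\times_YX,\qquad\Phi(V)=TX\times_{TV}TA.$$
The maps $x$ and $TA\to TV$ are surjective, so two applications of (M2) show that $\Phi$ preserves realizations. We have
$$\Phi(X)=T(X\times_YX),\qquad\Phi(Y)=TX\times_{TY}TX.$$

We claim that $\Phi(X)\to\Phi(V)$ is always surjective. Its composite with $\eta\colon X\times_YX\to\Phi(X)$ is
$$X\times_YX=X\times_VA\longrightarrow X\times_{TV}TA\longrightarrow TX\times_{TV}TA.$$
The first map is a base change of $A\to V\times_{TV}TA$, and the second is a base change of $X\to TX$. Both are surjective by Proposition 2.2.2, which proves the claim.

By Lemma 2.2.1(2), the second map in
$$TX\xrightarrow{\ T\Delta\ }T(X\times_YX)\longrightarrow TX\times_{TY}TX$$
is $(n+1)$-connective. The composite is the diagonal of $Tx$, so it is $n$-connective. By (C2), $T\Delta$ is $n$-connective. By induction, so is the diagonal $\Delta$ of $x$. Hence $x$ is $(n+1)$-connective by (C3). ∎

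### 3.2. Clutching

Only case (1) of the next theorem is needed for Theorem 1.1.2. We include the others so as to cover the clutching theorem [BP2, Theorem 1.3.1] as well.

**Theorem 3.2.1.** Let
$$\begin{array}{ccc}\mathcal P'&\xrightarrow{\ g'\ }&\mathcal P\\ {\scriptstyle f'}\big\downarrow&&\big\downarrow{\scriptstyle f}\\ \mathcal Q'&\xrightarrow{\ g\ }&\mathcal Q\end{array}$$
be a square of Malcev theories and homomorphisms which is cartesian on mapping spaces. Suppose that $f$ is full, that $f'$ is essentially surjective, and that one of the following holds:

1. $f$ reflects connectivity;
2. $g'$ is essentially surjective and $g$ is full;
3. $g'$ is essentially surjective and $\mathcal P,\mathcal Q,\mathcal Q'$ are additive.

Then $L\colon\mathrm{Model}_{\mathcal P'}\to\mathrm{Model}_{\mathcal Q'}\times_{\mathrm{Model}_{\mathcal Q}}\mathrm{Model}_{\mathcal P}$ is an equivalence.

*Proof.* Write an object of the target as $(Y,Z,X)$, where $g_!Y\simeq Z\simeq f_!X$. We omit restriction to $\mathcal P'$ from the notation. Computing mapping spaces in the pullback shows that $L$ has the right adjoint
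$$R(Y,Z,X)=Y\times_ZX.$$
The map $X\to Z$ is surjective because $f$ is full. By (M2), $RL$ therefore preserves realizations. The unit $\mathrm{id}\to RL$ is an equivalence on representables by hypothesis, and hence on all models.

Let $(Y_0,Z_0,X_0)\to(Y,Z,X)$ be the counit. By a triangle identity, $R$ takes it to an equivalence. We claim that if $X_0\to X$ is $n$-connective, then both $Y_0\to Y$ and $X_0\to X$ are $(n+1)$-connective. Starting from $n=-1$, this shows that the counit is an equivalence.

Factor the equivalence above as
$$Y_0\times_{Z_0}X_0\longrightarrow Y_0\times_ZX\longrightarrow Y\times_ZX.$$
The first map is a base change of $X_0\to Z_0\times_ZX$, so it is $n$-connective by Proposition 2.2.2(3). By (C2), the second map is $(n+1)$-connective. It is the base change of $Y_0\to Y$ along the surjection $Y\times_ZX\to Y$. Since $f'$ is essentially surjective, $Y_0\to Y$ is $(n+1)$-connective. Applying $g_!$, so is $Z_0\to Z$. In case (1), so is $X_0\to X$, and we are done.

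In the other cases, use the factorization
$$Y_0\times_{Z_0}X_0\longrightarrow Y\times_ZX_0\longrightarrow Y\times_ZX.$$
The first map is a base change of $Y_0\to Y\times_ZZ_0$, which is $n$-connective by (C2). So the second map is $(n+1)$-connective. In other words, $X_0\to X$ has $n$-connected fibres over all points in the image of $Y\times_ZX\to X$. In case (2) these are all the points of $X$, because $Y\to Z$ is surjective and $g'$ is essentially surjective.

In case (3), $X_0\to X$ is levelwise a map of grouplike $\mathbf E_\infty$-spaces. Its nonempty fibres are all equivalent to the fibre over $0$, so it suffices to prove surjectivity. The image of $\pi_0X_0$ is a subgroup of $\pi_0X$. It maps onto $\pi_0Z$, since $X_0\to Z_0\to Z$ is surjective. It contains the kernel of $\pi_0X\to\pi_0Z$, since elements of that kernel lift to $Y\times_ZX$. Hence it is all of $\pi_0X$. ∎

**Warning 3.2.2.** In cases (2) and (3), essential surjectivity of $g'$ is used in the proof in [BP2] but is missing from the statement there. It cannot be dropped. Let $f$ be reduction modulo a prime $\ell$, from free abelian groups to $\mathbf F_\ell$-vector spaces, and let $\mathcal Q'=0$. Then the pullback $\mathcal P'$ is $0$, whereas the pullback of the ∞-categories of models contains the module $\mathbb Q$. This does not affect the spiral tower.

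## 4. The spiral system of a Malcev theory

Fix a Malcev theory $\mathcal P$. We check that its componentwise modifications satisfy the hypotheses of §3, and then prove the main theorem.

### 4.1. Modifications

**Recollection 4.1.1.** The ∞-category $\mathcal P_F$ is defined by change of enrichment along the modifier $F$ [GH, §5.7], functorially in $F$. The identity modifier is corepresented by the point, so there is a unique transformation $\mathrm{id}\to F$. It induces an essentially surjective functor $\mathcal P\to\mathcal P_F$. We have
$$\mathrm{map}_{\mathcal P_F}(a,b)=F(\mathrm{map}_{\mathcal P}(a,b)),$$
and composition is obtained by applying $F$ to composition in $\mathcal P$.

Since $F$ preserves products, $\mathcal P\to\mathcal P_F$ preserves coproducts. Being essentially surjective, it supplies $\mathcal P_F$ with coproducts, generators and Malcev operations. Thus $\mathcal P_F$ is a Malcev theory, and any transformation $F\to G$ induces an essentially surjective homomorphism $\mathcal P_F\to\mathcal P_G$.

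**Proposition 4.1.2.** For any transformation $F\to G$ of componentwise modifiers, the homomorphism $\mathcal P_F\to\mathcal P_G$ reflects connectivity.

*Proof.* There is a unique transformation $F\to\pi_0$, which sends the summand $F(C)\subset F(A)$ to the point $C\in\pi_0A$. The induced functor $\mathcal P_F\to\mathrm h\mathcal P$ is full, because $\mathcal P\to\mathrm h\mathcal P$ factors through it.

It is also conservative. A morphism $u\colon a\to b$ of $\mathcal P_F$ which becomes invertible in $\mathrm h\mathcal P$ lies in $F(C)$ for a component $C\subset\mathrm{map}_{\mathcal P}(a,b)$ consisting of equivalences. Inversion gives a map $\iota\colon C\to\mathrm{map}_{\mathcal P}(b,a)$, and the maps $c\mapsto\iota(c)\circ c$ and $c\mapsto c\circ\iota(c)$ are homotopic to the constant maps at the identities. Applying $F$ shows that $F(\iota)(u)$ is inverse to $u$.

By Theorem 1.2.1, $\mathcal P_F\to\mathrm h\mathcal P$ reflects connectivity. It factors as $\mathcal P_F\to\mathcal P_G\to\mathrm h\mathcal P$, and the second homomorphism preserves connectivity by Proposition 2.2.2(1). So the first reflects it. ∎

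### 4.2. Pullbacks and convergence

*Proof of Theorem 1.1.2.* (1) Let $F'\simeq G'\times_GF$ be a levelwise pullback of componentwise modifiers, with $F\to G$ levelwise surjective. The associated square of theories is cartesian on mapping spaces, and its functors are essentially surjective. The homomorphism $\mathcal P_F\to\mathcal P_G$ is full, and it reflects connectivity by Proposition 4.1.2. Theorem 3.2.1(1) applies.

(2) Write $\tau_n\colon\mathcal P\to\mathrm h_n\mathcal P$ for the truncation. The comparison functor $L$ has the right adjoint $R(X_\bullet)=\lim_n\tau_n^*X_n$. A map $LX\to X_\bullet$ and its adjoint fit into squares
$$\begin{array}{ccc}X&\longrightarrow&R(X_\bullet)\\ \big\downarrow&&\big\downarrow\\ \tau_n^*\tau_{n!}X&\longrightarrow&\tau_n^*X_n.\end{array}$$
The functors $\tau_n$ and $\mathrm h_{m+1}\mathcal P\to\mathrm h_m\mathcal P$, for $m\ge n$, are $n$-connective on mapping spaces. By Proposition 2.2.2(2) and (C1), both vertical maps are $n$-connective.

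If the top map is the unit, then the bottom map is an equivalence. By (C2), the unit is $(n-1)$-connective for all $n$, so it is an equivalence.

If instead $LX\to X_\bullet$ is the counit, then the top map is an equivalence. By (C2), $\tau_{n!}X\to X_n$ is $n$-connective. Pushing forward to $\mathrm h_k\mathcal P$ shows that $\tau_{k!}X\to X_k$ is $n$-connective for all $n\ge k$. So the counit is an equivalence too. ∎

### 4.3. Postnikov squares

The proof of the main theorem is now complete. To apply it to Postnikov squares without quoting [BP2], we check that they are squares of componentwise modifiers. Fix $1\le r\le n$. Following [BP2, §3.1], for a supersimple space $A$ put
$$K(A)=\tau_{\le n+r}\big(A_{<n}\sqcup_{A_{<n+r}}A_{<r}\big).$$
This is a space over $A_{<r}$ with a section.

**Lemma 4.3.1.** The map $A_{<n+r}\to A_{<n}\times_{K(A)}A_{<r}$ is an equivalence. The fibres of $K(A)\to A_{<r}$ are deloopings of the fibres of $A_{<n+r}\to A_{<n}$.

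*Proof.* Passing to the fibre over a point of $A_{<r}$ commutes with the pushout and with these truncations. We may therefore assume that $A$ is an $(r-1)$-connected $H$-space. Put $E=A_{<n+r}$ and $B=A_{<n}$. Let $W$ be the fibre of $E\to B$, and let $E_\bullet$ be its Čech nerve.

The multiplication of $E$ covers that of $B$. So $(e,w)\mapsto(e,ew)$ defines a map $E\times W\to E\times_BE$ over and under $E$. It is an equivalence over the unit, and hence an equivalence. Consequently each vertex projection $E_k\to E$, with its diagonal section, is equivalent to $E\times W^k\to E$.

The cofibre $C_k$ of the diagonal is thus $E_+\wedge W^k$, which is obtained from $W^k$ by attaching cells of dimension at least $n+r$. By (C2), the retraction $C_k\to W^k$ is $(n+r)$-connective.

Put $N_\bullet=\tau_{<n+r}C_\bullet$. We have shown that $E_k\to E\times N_k$ is an equivalence for each choice of vertex. Hence $E_\bullet\to N_\bullet$ is a cartesian transformation, and $N_0$ is a point. By descent [HTT, Theorem 6.1.3.9], $E$ is the fibre of $B\to|N_\bullet|$. So $|N_\bullet|$ is connected with loop space $W$, and is $(n+r)$-truncated. By (C4), the map $B/E=|C_\bullet|\to|N_\bullet|$ is $(n+r+1)$-connective. Therefore $|N_\bullet|\simeq K(A)$. ∎

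The fibres of $K(A)\to A_{<r}$ have homotopy in degrees $[n+1,n+r]$, and $n+r\le2n$. In this range $\Omega^\infty$ is an equivalence from spectra to pointed spaces, by the Freudenthal theorem [MS, §5.1]. Spectra concentrated in $r$ consecutive degrees are uniquely modules over the truncated sphere $\mathbf S_{<r}$. So, naturally in $A$, the space $K(A)$ is the fibrewise $\Omega^\infty\Sigma^{n+1}$ of a bundle $\Pi(A)$ of connective $\mathbf S_{<r}$-modules over $A_{<r}$.

For $M$ a finite sum of modules $\Omega^m\mathbf S_{<r}$ with $m\ge0$, let $K^M(A)\to A_{<r}$ be the fibrewise mapping space $\mathrm{map}(M,\Pi(A))$. The fibres of $\Pi(A)$ have homotopy groups $\pi_nA,\dots,\pi_{n+r-1}A$, so $K^M$ preserves products. It therefore preserves Malcev operations, whose existence characterizes supersimple spaces [BP1, §1.2]. Thus $K^M$ is a modifier, componentwise by construction, and $K=K^{\Omega^{n+1}\mathbf S_{<r}}$.

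**Corollary 4.3.2.** The assignment $M\mapsto\mathrm{Model}_{\mathcal P_{K^M}}$ is an $\mathbf S_{<r}$-module object in ∞-categories over $\mathrm{Model}_{\mathrm h_r\mathcal P}$, and the square
$$\begin{array}{ccc}\mathrm{Model}_{\mathrm h_{n+r}\mathcal P}&\longrightarrow&\mathrm{Model}_{\mathrm h_r\mathcal P}\\ \big\downarrow&&\big\downarrow{\scriptstyle 0_!}\\ \mathrm{Model}_{\mathrm h_n\mathcal P}&\xrightarrow{\ k_!\ }&\mathrm{Model}_{\mathcal P_K}\end{array}$$
is cartesian. That is, $\mathrm{Model}_{\mathrm h_{n+r}\mathcal P}$ is a linear extension of $\mathrm{Model}_{\mathrm h_n\mathcal P}$ by this module.

*Proof.* A module object is a contravariant functor of $M$ which takes finite sums to products and whose value at $M$ is the loop object of its value at $\Omega M$. Since $K^0=\tau_{<r}$, both claims amount to preservation of the levelwise pullbacks
$$K^{M\oplus M'}\simeq K^M\times_{\tau_{<r}}K^{M'},\qquad K^M\simeq\tau_{<r}\times_{K^{\Omega M}}\tau_{<r},\qquad\tau_{<n+r}\simeq\tau_{<n}\times_K\tau_{<r}.$$
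Each is a pullback along a surjection. In the first, the projections have sections. In the other two, the zero-section is surjective because the fibres are connected. Apply Theorem 1.1.2(1). ∎
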